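# A short proof of the characterization of Eberlein oligomorphic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Yaacov, Ibarlucía and Tsankov characterized the ℵ₀-categorical structures for which the weakly almost periodic and Hilbert compactifications of the automorphism group coincide. We give a short proof of their theorem in full generality. It uses no classification of unitary representations, no forking calculus and no ranks. Instead, we let the weakly almost periodic compactification act on the sets defined by stable formulas.

## 1. Introduction

Let $M$ be a countable ℵ₀-categorical structure, possibly many-sorted, and let $G=\operatorname{Aut}(M)$. Let $W(G)$ and $H(G)$ be the weakly almost periodic and Hilbert compactifications of $G$. All definitions are recalled in Section 2. The main result of Ben Yaacov, Ibarlucía and Tsankov [BIT, Theorem 3.12] is the following.

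**Theorem.** *The following are equivalent.*

1. *$W(G)$ is an inverse semigroup.*
2. *The idempotents of $W(G)$ commute.*
3. *$M$ is one-based for stable independence.*
4. *$W(G)=H(G)$, that is, $G$ is Eberlein.*

### Previous work

The proof in [BIT] rests on three substantial ingredients.

- Tsankov's classification of the unitary representations of $G$ [Ts] is used to compute $H(G)$.
- Following Ben Yaacov and Tsankov [BT], $W(G)$ is described by pairs of elementary embeddings, and its product by independent amalgamation.
- The idempotents and the regular elements of $W(G)$ are characterized using local ranks and the symmetry, transitivity and stationarity of stable independence.

Chevalier and Hrushovski [CH] later reproved and generalized the classification, using local stability in continuous logic. Chevalier [Ch] related commuting projections to one-basedness within interpretable Hilbert spaces. Barritault [Ba] derived further descriptions of $H(G)$ from the classification. These works concern the Hilbert space side of the theorem. I know of no proof of the theorem itself other than the original one.

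### What is new

The statement is that of [BIT]. What is new is a proof that needs none of the three ingredients. We show that $W(G)$ acts faithfully on the sets defined by stable formulas. The implication (1)⇒(2) holds in every semigroup, and each remaining implication in the cycle is one short argument.

- **(2)⇒(3).** Taking the canonical base over an elementary submodel is the action of an idempotent. Commuting two such idempotents gives one-basedness.
- **(3)⇒(4).** By the pigeonhole principle, $rq^*p=p$ whenever $p,q,r\in W(G)$ act in the same way on $\ell^2(M^{\mathrm{eq}})$. This identity and its adjoint force $p=q$.
- **(4)⇒(1).** For a positive operator $T$ in the weak closure of a unitary representation and a dense set of vectors $\xi$, the moments $\langle T^n\xi,\xi\rangle$ take finitely many values. So $T$ is a projection.

The proof assumes only the textbook facts stated in Section 2. It assumes no result of [BIT], [BT], [Ts] or [CH].

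### Ideas taken from elsewhere

Lemma 3 is a reformulation of [BT, Theorems 4.8 and 5.4], and we reprove it. The idempotents attached to elementary embeddings and the representation on $\ell^2(M^{\mathrm{eq}})$ appear in [BIT]. The use of vectors with open stabilizers comes from [Ts]. The moment argument is a relative of the alternating projections argument in [CH], and the last step of (2)⇒(3) has a Hilbert space counterpart in [Ch]. The pigeonhole step is in the spirit of weak normality [HP]. That self-adjoint semigroups of partial isometries are inverse semigroups is well known; see [PR].

## 2. Definitions and textbook facts

### Analysis and semigroups

For (A1)–(A3), see [BJM, Chapter 4] and [GM].

**(A1)** A bounded continuous function $f\colon G\to\mathbb C$ is *weakly almost periodic* (WAP) if its left translates form a relatively weakly compact subset of $C_b(G)$. This is equivalent to the same condition for right translates. It is also equivalent to Grothendieck's condition that
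$$\lim_i\lim_j f(h_j^{-1}g_i)=\lim_j\lim_i f(h_j^{-1}g_i)$$
for all sequences in $G$ for which both sides exist. The WAP functions form a translation-invariant C\*-algebra, and they are left and right uniformly continuous.

**(A2)** The spectrum $W=W(G)$ of this algebra is a compact monoid with separately continuous multiplication. The natural map $G\to W$ is a continuous homomorphism with dense image, and we write $g$ for the image of $g$. Thus $C(W)$ is identified with the algebra of WAP functions. Inversion extends to a continuous involution $p\mapsto p^*$ of $W$, with $(pq)^*=q^*p^*$.

**(A3)** The coefficients $g\mapsto\langle\pi(g)\xi,\eta\rangle$ of continuous unitary representations form a unital, conjugation-closed algebra of WAP functions. The spectrum of its uniform closure is $H(G)$.

Consequently each such $\pi$ extends to a map from $W$ to the contractions of its Hilbert space, continuous for the weak operator topology. Taking limits in one variable at a time gives $\pi(pq)=\pi(p)\pi(q)$ and $\pi(p^*)=\pi(p)^*$. By Stone–Weierstrass, *$W(G)=H(G)$ if and only if these extended representations separate the points of $W$.*

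**(A4)** Suppose a group acts on a Banach space by linear isometries. The closed convex hull of a relatively weakly compact orbit contains a fixed point. This is Krein's theorem together with Ryll-Nardzewski's fixed point theorem [Co, Chapter V].

**(A5)** A semigroup is *inverse* if each $p$ has a unique $q$ with $pqp=p$ and $qpq=q$. Equivalently, its idempotents commute and each $p$ has some $q$ with $pqp=p$ [Ho, Theorem 5.1.1].

### Model theory

From now on **we replace $M$ by $M^{\mathrm{eq}}$**. This changes neither the topological group $G$ nor condition (3). Finite tuples are then elements. Every definable set $D$ has a *code* in $M$, unique up to interdefinability. An automorphism fixes the code exactly when it preserves $D$, and $D$ is definable over an algebraically closed set exactly when the code lies in that set.

The stabilizers $G_a$, for $a\in M$, form a basis of neighbourhoods of $1$. By ℵ₀-categoricity, elements of the same type lie in the same $G$-orbit, each sort has finitely many orbits, and $G$-invariant relations are definable without parameters [TZ, §4.3]. In particular, $G_a\backslash G/G_a$ is finite.

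We regard formulas as $\{0,1\}$-valued functions. A formula $\varphi(u,v)$ without parameters is *stable* if it does not have the order property. Since $M$ is saturated, this is equivalent to
$$\lim_i\lim_j\varphi(a_i,b_j)=\lim_j\lim_i\varphi(a_i,b_j)$$
for all sequences in $M$ for which both sides exist. By a **stable set** we mean a set $\varphi(a,M)$ with $\varphi$ stable and $a\in M$.

The definition of canonical bases rests on two facts [Pi, Chapter 1, §2].

**(S1)** If $\varphi$ is stable and $t\in S_u(M)$, then
$$d_t\varphi=\{b:\varphi(u,b)\in t\}$$
is a finite Boolean combination of sets $\varphi(a_i,M)$. Boolean combinations of stable formulas are stable, so $d_t\varphi$ is a stable set. Its code is denoted $\operatorname{Cb}_\varphi(t)$.

**(S2)** If $B\subseteq M$ is algebraically closed, then $\operatorname{tp}(a/B)$ extends to some $t\in S_u(M)$ with $\operatorname{Cb}_\varphi(t)\in B$ for all stable $\varphi$. The sets $d_t\varphi$ do not depend on the choice of such a $t$. One puts $\operatorname{Cb}_\varphi(a/B)=\operatorname{Cb}_\varphi(t)$.

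For an elementary submodel $N\preceq M$, an $N$-definable set is determined by its intersection with $N$. The definition therefore reads as follows.

> **(∗)** $\operatorname{Cb}_\varphi(a/N)$ is the code of the unique $N$-definable set that agrees with $\varphi(a,M)$ on $N$.

The structure $M$ is *one-based for stable independence* if all algebraically closed $A,B\subseteq M$ are independent over $A\cap B$. This means that $\operatorname{Cb}_\varphi(a/B)=\operatorname{Cb}_\varphi(a/A\cap B)$ for all $a\in A$ and all stable $\varphi$. We record the usual reformulations.

**Lemma 1.** *One-basedness is equivalent to each of the following, where $\varphi$ ranges over stable formulas.*

- (a) *$\operatorname{Cb}_\varphi(a/B)\in\operatorname{acl}(a)$ for all $a\in M$ and all algebraically closed $B\subseteq M$.*
- (b) *$\operatorname{Cb}_\varphi(a/N)\in\operatorname{acl}(a)$ for all $a\in M$ and all $N\preceq M$.*
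- (c) *$\operatorname{Cb}_\varphi(t)\in\operatorname{acl}(a')$ whenever $a'$ realizes $t\in S_u(M)$ in an elementary extension.*

*Proof.* One-basedness with $A=\operatorname{acl}(a)$ gives (a). Conversely, assume (a) and let $a\in A$. The type $t$ that (S2) gives for $\operatorname{tp}(a/B)$ has its canonical bases in $A\cap B$, so it also serves for $\operatorname{tp}(a/A\cap B)$.

Clearly (a) implies (b). For (b)⇒(c), realize $t$ in a countable $M'\succeq M$. Since $M'\cong M$, we may apply (b) to the pair $M\preceq M'$. For (c)⇒(a), take $t$ as in (S2). Then $\operatorname{Cb}_\varphi(t)\in B\cap\operatorname{acl}(a')$, and $a'$ has the same type as $a$ over $B$. ∎

## 3. The action of $W$ on stable sets

We give the subsets of each sort the topology of pointwise convergence of indicator functions.

**Lemma 2.** *For each stable set $D$, the map $g\mapsto gD$ extends to a continuous map $p\mapsto pD$ on $W$. This defines an action of the monoid $W$ on the stable sets.*

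*Proof.* Write $D=\varphi(a,M)$ with $\varphi$ stable, and fix $b$. The truth value of $b\in gD$ is the continuous function $f(g)=\varphi(ga,b)$. Since $f(h^{-1}g)=\varphi(ga,hb)$, stability and (A1) show that $f$ is WAP. So $f$ extends to a continuous $\{0,1\}$-valued function on $W$. Doing this for every $b$ defines $pD$.

Given $p$, use compactness of $S_u(M)$ to choose a net $(g_i)$ in $G$ and a type $t$ such that
$$g_i\to p\quad\text{and}\quad\operatorname{tp}(g_ia/M)\to t.\qquad\text{Then }\ pD=d_t\varphi. \tag{†}$$
By (S1), $pD$ is a stable set. Finally, in the identity $g(hD)=(gh)D$, let $h\to p$ and then $g\to q$. This gives $q(pD)=(qp)D$. ∎

**Lemma 3.** *The action is faithful: if $p\ne q$, then $pD\ne qD$ for some stable set $D$.*

*Proof.* Take $f\in C(W)$ with $f(p)=1$ and $f(q)=0$. By uniform continuity, there is $V=G_a$ such that $|f(vgv')-f(g)|\le 1/3$ for all $g\in G$ and $v,v'\in V$.

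Apply (A4) to the left $V$-translates of $f$, and then to the right $V$-translates of the resulting fixed point. This gives a WAP function $f'$ that is $V$-invariant on both sides and satisfies $\|f'-f\|\le1/3$. In particular $f'(p)\ne f'(q)$.

Since $V\backslash G/V$ is finite, $f'$ has finite range on $G$, hence on $W$. So the indicator $\chi$ of $\{s\in W:f'(s)=f'(p)\}$ is continuous, and it is $V$-invariant on both sides. Put
$$\varphi(ga,ha)=\chi(h^{-1}g),$$
and put $\varphi=0$ outside $Ga\times Ga$. This relation is well defined and $G$-invariant, so it is given by a formula. The formula is stable by (A1), because $\chi$ is WAP.

Let $D=\varphi(a,M)$. The truth value of $a\in sD$ is $\chi(s)$ for $s\in G$, and by continuity for all $s\in W$. Hence $a\in pD\setminus qD$. ∎

## 4. Proof of the theorem

The implication (1)⇒(2) is part of (A5).

### (2)⇒(3)

We attach an idempotent to each $N\preceq M$. Choose an isomorphism $x\colon M\to N$. By homogeneity, some net $(g_i)$ in $G$ converges pointwise to $x$. Passing to a subnet, assume $g_i\to s$ in $W$, so that $g_i^{-1}\to s^*$. For any stable set $D=\varphi(a,M)$,
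$$sD=\lim_i\varphi(g_ia,M)=\varphi(xa,M),\qquad s^*D=\lim_i g_i^{-1}D=x^{-1}(D).$$
As $x$ is elementary, $s^*sD=D$. By Lemma 3, $s^*s=1$, so $e_N=ss^*$ is an idempotent.

The first displayed formula, applied to the stable set $s^*D$, shows that $e_ND$ is $N$-definable. The second shows that $e_ND$ agrees with $D$ on $N$, because $s^*e_ND=s^*D$. By (∗),
$$\operatorname{Cb}_\varphi(a/N)\ \text{ is the code of }\ e_ND.$$
Also, $e_ND=D$ if $a\in N$, since both sets are then $N$-definable and agree on $N$.

Now assume (2). Let $d=\operatorname{Cb}_\varphi(a/N)$, and suppose that $d\notin\operatorname{acl}(a)$. Then some $K\preceq M$ contains $a$ but not $d$. Indeed, $\operatorname{tp}(d/a)$ has a realization $d'\notin M$ in a countable $M'\succeq M$, and we take for $K$ the image of $M$ under an isomorphism $(M',a,d')\to(M,a,d)$. We have
$$e_ND=e_Ne_KD=e_Ke_ND.$$
The right side is $K$-definable, so its code $d$ lies in $K$, a contradiction. Thus Lemma 1(b) holds. ∎

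### (3)⇒(4)

Let $\lambda$ be the permutation representation of $G$ on $\ell^2(M)$. By (A3), it suffices to show that $\lambda$ is injective on $W$.

For $c,d\in M$, let $[c\mapsto d]$ be the closure in $W$ of $\{g\in G:gc=d\}$. The coefficient $p\mapsto\langle\lambda(p)\delta_c,\delta_d\rangle$ is continuous and $\{0,1\}$-valued, so it is the indicator of $[c\mapsto d]$. Hence whether $p\in[c\mapsto d]$ depends only on $\lambda(p)$.

**Claim.** *If $\lambda(p)=\lambda(q)=\lambda(r)$, then $rq^*p=p$.*

Let $D=\varphi(a,M)$ be a stable set. Choose $(g_i)$ and $t$ as in (†), and let $d=\operatorname{Cb}_\varphi(t)$ be the code of $pD$. The type $t$ extends $\operatorname{tp}(a)$. So by Lemma 1(c), it contains a formula $\theta(u,d)$ such that $\theta(a,M)$ is finite.

Eventually $\theta(g_ia,d)$ holds, that is, $g_i^{-1}d\in\theta(a,M)$. By the pigeonhole principle, $g_i^{-1}d$ has a constant value $c$ along a subnet. Thus $p\in[c\mapsto d]$, and therefore $q,r\in[c\mapsto d]$.

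If $g,h\in G$ both send $c$ to $d$, then $hg^{-1}$ fixes $d$, so $hg^{-1}pD=pD$. Letting $g\to q$ and then $h\to r$ gives $rq^*pD=pD$. The claim follows from Lemma 3.

Now suppose that $\lambda(p)=\lambda(q)$, so that also $\lambda(p^*)=\lambda(q^*)$. The claim for the triples $(p,q,q)$ and $(q^*,q^*,p^*)$ gives
$$qq^*p=p\qquad\text{and}\qquad p^*qq^*=q^*.$$
Applying the involution to the second identity gives $qq^*p=q$. Hence $p=q$. ∎

### (4)⇒(1)

Let $\pi$ be a continuous unitary representation of $G$. We first show, without using (4), that
$$\pi(p)\text{ is a partial isometry for every }p\in W. \tag{‡}$$

The vectors fixed by some $G_a$ are dense. Indeed, given $\eta$ and $\varepsilon>0$, choose $a$ such that $\pi(G_a)\eta$ lies within $\varepsilon$ of $\eta$. The unique vector of least norm in the closed convex hull of $\pi(G_a)\eta$ is $G_a$-fixed and lies within $\varepsilon$ of $\eta$.

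Let $\xi$ be fixed by $G_a$. The function $s\mapsto\langle\pi(s)\xi,\xi\rangle$ is constant on the double cosets of $G_a$. It therefore has finite range on $G$, hence on $W$.

Put $T=\pi(p)^*\pi(p)$, so that $0\le T\le1$, and let $\mu$ be the spectral measure of $T$ at $\xi$. The sequence
$$\int_{[0,1]}\tau^n\,d\mu(\tau)=\langle T^n\xi,\xi\rangle=\big\langle\pi\big((p^*p)^n\big)\xi,\xi\big\rangle\qquad(n\ge1)$$
takes finitely many values. It would be strictly decreasing if $\mu$ gave positive mass to $(0,1)$. So $\mu$ is carried by $\{0,1\}$, and $T^2\xi=T\xi$. By density $T^2=T$, which proves (‡). Equivalently, $\pi(pp^*p)=\pi(p)$.

Next let $e,f\in W$ be idempotents. Then $P=\pi(e)$ and $Q=\pi(f)$ are idempotent contractions, hence orthogonal projections. Applying (‡) to $ef$ gives
$$PQ=(PQ)(QP)(PQ)=(PQ)^2.$$
So $PQ$ is also an orthogonal projection, and $PQ=(PQ)^*=QP$.

Under (4), the representations $\pi$ separate the points of $W$. Hence $pp^*p=p$ for all $p$, and $ef=fe$ for all idempotents $e,f$. By (A5), $W$ is an inverse semigroup. ∎

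This completes the proof of the theorem.

## 5. A by-product: the description of $H(G)$

The proof above never computes $H(G)$ in general. The same arguments also recover the description given in [BIT], again without the classification of representations. Here $M=M^{\mathrm{eq}}$ need not be one-based.

**Proposition.** *$H(G)$ is isomorphic to $\lambda(W)$, which is the semigroup of matrices of partial elementary maps of $M$ with algebraically closed domain.*

*Proof.* Let $\pi$ be a continuous unitary representation and $\xi$ a vector with open stabilizer. The inner products $\langle\pi(r)\xi,\pi(s)\xi\rangle=\langle\pi(s^*r)\xi,\xi\rangle$ take finitely many values, so $\pi(W)\xi$ is discrete in norm. Hence, for $p\in W$, the vector $\eta=\pi(p)\xi$ has an open stabilizer $U$. Choose $a$ with $G_a\le U$. Then $U=G_d$, where $d$ is the code of the definable set $Ua$.

Let $g_i\to p$. Then $\pi(g_i^{-1})\eta\to\pi(p)^*\eta$ weakly. By (‡), the limit has norm $\|\eta\|$, so the convergence is in norm. By discreteness the net is eventually constant, and hence so is $g_i^{-1}d$. Thus $p\in[c\mapsto d]$ for some $c$.

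As in the claim, it follows that $\pi(rq^*p)\xi=\pi(p)\xi$ whenever $\lambda(p)=\lambda(q)=\lambda(r)$. By density, $\pi(rq^*p)=\pi(p)$. The argument following the claim now shows that $\lambda(p)=\lambda(q)$ implies $\pi(p)=\pi(q)$. Since $\pi$ was arbitrary, $H(G)\cong\lambda(W)$.

The operator $\lambda(p)$ is the matrix of the partial map $\{(c,d):p\in[c\mapsto d]\}$. Each finite part of this map is eventually extended by the $g_i$, so the map is elementary. If $b$ is algebraic over its domain, then $g_ib$ eventually lies in a finite set, so $b$ is in the domain.

Conversely, let $\sigma$ be elementary with algebraically closed domain $A$. Take finite sets $A_0\subseteq A$, $F\subseteq M\setminus A$ and $F'\subseteq M$, and choose $g\in G$ extending $\sigma|_{A_0}$. The $G_{A_0}$-orbits of the points of $F$ are infinite. Neumann's separation lemma [BBMN] says that a finite set of points with infinite orbits can be moved off any finite set. So some $v\in G_{A_0}$ satisfies $gvF\cap F'=\emptyset$. As the three finite sets grow, $\lambda(gv)$ converges weakly to the matrix of $\sigma$, which therefore lies in the compact set $\lambda(W)$. ∎
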